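\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}^d}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\il}{\langle}
\newcommand{\ir}{\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}{Condition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\allowdisplaybreaks

\begin{document}

\title{Large Deviations at Logarithmic Speeds for Weighted Interacting Diffusions and Particle Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study particle approximations of Feynman--Kac flows in which states and weights are driven by individual noises and by a common noise, and the particles interact through their weighted empirical measure. Known large deviation principles do not cover weights that carry individual noise, nor nonlinear filtering with continuous observations. In both cases the weights lack exponential moments. We treat both, for elliptic dynamics on a torus.

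In the first case the speed is $(\log n)^2$. Finitely many particles acquire macroscopic weight and then steer all the others. The rate function is explicit and involves a Ma\~n\'e critical value, and the critical intensity of the common noise is $1/\log n$ instead of $n^{-1/2}$. A second, weak, large deviation principle holds at speed $n$, with the McKean--Vlasov fixed point equation replaced by an inequality.

In the second case we show that, for almost every observation path, the bootstrap particle filter satisfies a full large deviation principle with speed $(\log n)^4$ and a rate function that counts atoms. In particular its error probability is not exponentially small in the number of particles.
\end{abstract}

\section{Introduction}

The subject of this work is the large deviation behavior of weighted particle systems of the form
\begin{equation}\label{eq:sys}
\begin{aligned}
dX_i^n&=b(X_i^n,\mu^n)\,dt+\sigma(X_i^n,\mu^n)\,dW_i+\kappa(n)\alpha(X_i^n,\mu^n)\,dB,\\
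dA_i^n&=A_i^n\big[c(X_i^n,\mu^n)\,dt+\gamma^T(X_i^n,\mu^n)\,dW_i+\kappa(n)\beta^T(X_i^n,\mu^n)\,dB\big],\\
\mu^n(t)&=\frac1n\sum_{i=1}^nA_i^n(t)\,\delta_{X_i^n(t)},\qquad X_i^n(0)=x_i^n,\quad A_i^n(0)=1,\quad t\in[0,T].
\end{aligned}
\end{equation}
The states $X_i^n$ lie in the torus $\TT$. The $W_i$ and $B$ are independent Brownian motions of dimensions $m$ and $k$, and $\kappa(n)>0$ is the intensity of the common noise $B$. Kurtz and Xiong \cite{KX} used such systems to represent nonlinear stochastic partial differential equations. They include the standard weighted Monte Carlo methods for Feynman--Kac formulas and for nonlinear filtering \cite{BaC,DM}.

Budhiraja and Conroy \cite[Theorems 2.2 and 2.4]{BC} proved a large deviation principle (LDP) for $\mu^n$, in Euclidean space and with speed $\min\{n,\kappa(n)^{-2}\}$, when $\gamma\equiv0$, $\sigma$ does not depend on $x$, and $\kappa(n)\to0$. For $\gamma\ne0$ they replace $A_i^n$ by a function of $A_i^n$ with at most logarithmic growth, and they point out that Cram\'er's condition fails otherwise \cite[Remark 2.2(c)]{BC}. The filtering problem, where $\kappa(n)=1$ and $B$ is the observed path and is held fixed, also lies outside their results. We determine the large deviation behavior in these two cases. Two elementary settings indicate what to expect.

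Suppose first that $A_i(T)=\exp\{\gamma^TW_i(T)-|\gamma|^2T/2\}$ for a constant $\gamma\neq0$. The cheapest way for the average of these lognormal variables to exceed its mean is for one of them to be of order $n$, and this has probability
\[
\exp\Big\{-(1+o(1))\frac{(\log n)^2}{2|\gamma|^2T}\Big\}.
\]
In \eqref{eq:sys} such a particle is an atom of $\mu^n$, and three new effects appear. The atom enters the coefficients of every other particle, so it acts as a major agent whose later motion is free at this speed. While its weight grows the particle moves with velocity of order $\log n$, so that $|\gamma|$ must be replaced by the value of an ergodic control problem. Finally, the common noise competes with the atoms when $\kappa(n)$ is of order $1/\log n$. Theorem \ref{thm:log} gives a rate function that accounts for all three. Theorem \ref{thm:n} describes deviations at speed $n$, where atoms are free.

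Suppose next that $\log A_i(T)$ is, up to a bounded term, $\int_0^T\beta^T(X_i)\,dB$, with $\beta$ smooth and bounded and $B$ fixed. A particle can gain weight by moving, on each of $N$ equal time intervals, to a point where $\beta$ is well aligned with the increment of $B$. The gain in $\log A_i$ is of order $\sqrt N$, and the probability of such motion is $e^{-O(N^2)}$. Taking $N$ of order $(\log n)^2$ suggests the speed $(\log n)^4$. Theorem \ref{thm:filter} proves this, with the exact constant, for the particle filter with or without resampling. When the common noise is small and fixed, the speed is $\min\{n,(\log n/\kappa(n))^4\}$ (Theorem \ref{thm:int}).

Large deviations of unweighted mean field diffusions were studied in \cite{DG,BDF}. With a constant common noise coefficient of order one, Delarue, Lacker and Ramanan \cite{DLR} obtained a weak LDP. The existing results on Feynman--Kac particle systems and weighted empirical measures have speed $n$ and rest on bounded or exponentially integrable weights. They include the LDP of Del Moral and Guionnet \cite{DMG} for discrete time particle filters, the work of Grigorescu \cite{Gri} on resampling at a bounded rate, and \cite{HN,LN}. For independent heavy-tailed summands, the principle that a few large terms cause the deviation goes back to Nagaev \cite{Nag}; see also \cite{DDS}. Sample path versions with rates that count jumps are in \cite{RBZ} and, for lognormal tails, in \cite{SR}. We use the truncation idea of that literature. We are not aware of earlier results of this type for interacting weighted diffusions, or for the conditional law of a particle filter with continuous observations.

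We comment on the proofs. Theorems \ref{thm:log} and \ref{thm:n} start, as \cite{BDF,BC} do, from the variational representation of \cite{BoD,BuD}. At speed $(\log n)^2$ the controlled system is not tight, since atoms can move arbitrarily fast. We show instead that it stays close to the solution of a nonlinear equation forced by its own atoms. The cost of an atom comes from the duality between closed paths and correctors that is familiar from weak KAM theory \cite{CIPP}. At speed $n$ the lower bound in \cite{BC} relies on a uniqueness result, which is the reason that $\sigma$ and $\gamma$ are state independent there. We avoid this restriction by damping the weights of strongly controlled particles and letting atoms supply the missing mass. For the filter, the key step is to show that the conditional $p$-th moment of a weight grows like $\exp\{\Lambda Tp^{4/3}\}$. This exponent corresponds to the power $1/3$ that appears in small diffusivity bounds for the parabolic Anderson model \cite{CM}.

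Section \ref{sec:main} contains the assumptions and results. Sections \ref{sec:log}, \ref{sec:n} and \ref{sec:filter} contain the proofs.

\subsection{Notation and Conventions}

Let $\cP$ and $\cM$ be the probability measures and the finite nonnegative measures on $\TT$. Both are metrized by $\|\mu\|_{BL}=\sup|\il\phi,\mu\ir|$, where the supremum is over $\phi$ bounded by one with Lipschitz constant at most one. Let $\cK=C([0,T]:\cM)$, with $\|\nu\|_t=\sup_{s\le t}\|\nu(s)\|_{BL}$. We write $L^2=L^2([0,T]:\R^k)$, and $\|\cdot\|_2$ for $L^2$ norms in time. Paths in $\TT$ are lifted to $\R^d$ when they are subtracted. Constants $C$ do not depend on $n$ and may change from line to line.

A rate function is a lower semicontinuous map into $[0,\infty]$. It is \emph{good} if its level sets are compact. A \emph{weak LDP} consists of the large deviation lower bound for open sets and the upper bound for compact sets. Given a speed $a_n$, put
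\[
\cL_n(F)=-a_n^{-1}\log E\,e^{-a_nF(\mu^n)}.
\]
The \emph{Laplace upper bound} is the inequality $\liminf_n\cL_n(F)\ge\inf(F+I)$, and the \emph{Laplace lower bound} is $\limsup_n\cL_n(F)\le\inf(F+I)$, in both cases for all bounded Lipschitz $F$. Take $F=L\min\{1,\mathrm{dist}(\cdot,\mathcal B)/r\}$ with $L$ large. One sees that the Laplace lower bound implies the lower bound for open sets, and that the Laplace upper bound implies
\begin{equation}\label{eq:ext}
\limsup_n a_n^{-1}\log P(\mu^n\in\mathcal B)\le-\lim_{r\downarrow0}\ \inf_{\mathcal B^r}I\quad\text{for every Borel set }\mathcal B,
\end{equation}
where $\mathcal B^r$ is the $r$-neighborhood of $\mathcal B$. This is the extended upper bound of \cite{BM}. For a good rate function it is the usual upper bound for closed sets.

\section{Main Results}\label{sec:main}

\subsection{Diffusions Interacting Through the Weighted Empirical Measure}

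Define
\[
\Sigma=\begin{pmatrix}\sigma\\ \gamma^T\end{pmatrix},\qquad
\Xi=\begin{pmatrix}\alpha\\ \beta^T\end{pmatrix},\qquad
g=\begin{pmatrix}b\\ c-|\gamma|^2/2\end{pmatrix}.
\]
These are the coefficients of the pair $Z=(X,Y)$, where $Y=\log A$.

\begin{condition}\label{c:lip}
The maps $b,\sigma,\alpha,c,\gamma,\beta$ are bounded and Lipschitz on $\TT\times\cM$. Also $\frac1n\sum_i\delta_{x_i^n}\to\xi_0\in\cP$ and $\kappa(n)\to0$.
\end{condition}

\begin{condition}\label{c:ell}
There is $c_0>0$ such that $\Sigma\Sigma^T(x,\mu)\ge c_0\,\mathrm{Id}$ for all $(x,\mu)$.
\end{condition}

Under Condition \ref{c:lip} the system \eqref{eq:sys} has locally Lipschitz coefficients with linear growth, and so it has a unique strong solution. Condition \ref{c:ell} says that the individual noise is nondegenerate in both state and weight.

For $\nu\in\cK$, $\varphi\in L^2$ and a progressively measurable process $u$, consider the equation with frozen environment $\nu$:
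\begin{equation}\label{eq:frozen}
dZ=\big[g(X,\nu)+\Xi(X,\nu)\varphi+\Sigma(X,\nu)u\big]dt+\Sigma(X,\nu)\,dW,\qquad Z(0)\sim\xi_0\otimes\delta_0.
\end{equation}
When $u=0$, let $\Psi(\nu,\varphi)\in\cK$ be the flow $t\mapsto E[e^{Y(t)}\delta_{X(t)}]$. The law of large numbers limit of $\mu^n$ is the unique solution $\mu^*$ of $\mu^*=\Psi(\mu^*,0)$; see Lemmas \ref{lem:stab} and \ref{lem:bulk}.

The cost of an atom is expressed through
\[
\Gamma(\mu)=\inf_{f\in C^2(\TT)}\ \max_{x}\big|\gamma(x,\mu)-\sigma^T(x,\mu)\nabla f(x)\big|,\qquad V_\nu(t)=\int_0^t\Gamma(\nu(s))^2\,ds.
\]
The number $\Gamma^2/2$ is the Ma\~n\'e critical value of the Hamiltonian $\frac12|\gamma-\sigma^Tp|^2$. For $\chi\in\cK$ let
\[
\tau_j(\chi)=\inf\{t\in[0,T]:\text{the support of }\chi(t)\text{ has at least }j\text{ points}\},\qquad\inf\emptyset=\infty.
\]
For $\la\in[0,\infty)$ define
\begin{equation}\label{eq:I}
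I(\nu)=\inf\Big\{\frac{\|\varphi\|_2^2}{2\la^2}+\sum_{j:\,\tau_j(\chi)<\infty}\frac1{2V_\nu(\tau_j(\chi))}\ :\ \varphi\in L^2,\ \chi\in\cK,\ \nu=\Psi(\nu,\varphi)+\chi\Big\}.
\end{equation}
When $\la=0$, only $\varphi=0$ is allowed and the first term is absent. Since $V_\nu$ is bounded, a finite cost forces $\chi$ to consist of boundedly many atoms. Each atom is paid for once, at the first time it is needed.

The following condition is used only in part 2 of the theorem.

\begin{condition}\label{c:corr}
For every $\eps>0$ there is $f\in C^2(\TT)$ such that $\max_x|\gamma(x,\mu)-\sigma^T(x,\mu)\nabla f(x)|\le(1+\eps)\Gamma(\mu)$ for all $\mu\in\cM$.
\end{condition}

It holds with $f=0$ if $\gamma$ does not depend on $x$, as is assumed in \cite{BC}. In that case $\Gamma=|\gamma|$, because every $f$ has a critical point. It also holds if $\sigma\gamma=0$, or if $\sigma$ and $\gamma$ do not depend on $\mu$.

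\begin{theorem}\label{thm:log}
Suppose that Conditions \ref{c:lip} and \ref{c:ell} hold and that $\kappa(n)\log n\to\la\in[0,\infty)$.
\begin{enumerate}
\item $\{\mu^n\}$ satisfies a weak LDP on $\cK$ with speed $(\log n)^2$ and rate function $I$.
\item If Condition \ref{c:corr} holds, then both Laplace bounds hold with rate function $I$. In particular \eqref{eq:ext} holds for all Borel sets.
\item If $\la=0$, then for every $r>0$,
\[
\lim_{n\to\infty}\frac{1}{(\log n)^2}\log P\big(\|\mu^n-\mu^*\|_T>r\big)=-\frac1{2V_{\mu^*}(T)}.
\]
\end{enumerate}
\end{theorem}

Flows with $I(\nu)=\infty$, such as those that lack some of the mass prescribed by $\Psi$, are described at speed $n$. Let $J(\nu)=\infty$ if $\nu(0)\ne\xi_0$, and otherwise
\begin{equation}\label{eq:J}
J(\nu)=\inf\Big\{\frac{\|\varphi\|_2^2}{2\la^2}+\frac12E\|u\|_2^2\ :\ E\big[e^{Y(t)}\delta_{X(t)}\big]\le\nu(t)\text{ for all }t\Big\}.
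\end{equation}
The infimum is over $\varphi\in L^2$ and over solutions $(Z,u,W)$ of \eqref{eq:frozen} on arbitrary filtered probability spaces, with the same convention for $\la=0$. This is the rate function of \cite[Theorem 2.2]{BC}, except that the constraint there is an equality.

\begin{theorem}\label{thm:n}
Suppose that Conditions \ref{c:lip} and \ref{c:ell} hold and that $\sqrt n\,\kappa(n)\to\la\in[0,\infty)$. Then $\{\mu^n\}$ satisfies a weak LDP on $\cK$ with speed $n$ and rate function $J$.
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item A single atom that appears after time $T/2$ has bounded cost, whatever its later mass and motion. By Theorem \ref{thm:log}, $\mu^n$ therefore leaves any compact set with probability at least $e^{-C(\log n)^2}$. Thus no LDP with a good rate function holds on $\cK$ at speed $(\log n)^2$ or at any faster speed.
\item We do not know whether part 2 of Theorem \ref{thm:log} holds without Condition \ref{c:corr}. A rapidly moving atom makes the coefficients oscillate, and this may help other particles to gain weight. We also do not prove \eqref{eq:ext} at speed $n$, and we do not treat noncompact state spaces.
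\end{enumerate}
\end{remark}

\subsection{Particle Filters}

We now condition on the common noise. In place of Conditions \ref{c:lip}--\ref{c:corr} we assume the following.

\begin{condition}\label{c:filt}
The maps $\alpha,c,\gamma$ vanish, and $b,\sigma,\beta$ depend only on $x$. The maps $b$ and $\sigma$ are Lipschitz, $\sigma\sigma^T$ is positive definite, and $\beta\in C^2(\TT:\R^k)$ is not constant.
\end{condition}

For $\kappa(n)=1$, the system \eqref{eq:sys} is then the weighted particle filter for a signal $X$ observed through $dB=\beta(X)\,dt+d(\text{Brownian noise})$. The law of this observation is equivalent to Wiener measure, so ``almost every $B$'' has the same meaning under either law.

We allow resampling. Fix $\ell\ge1$ and $\xi_0\in\cP$, and put $\Delta=T/\ell$ and $\pi_0^n=\xi_0$. For $l=1,\dots,\ell$, draw $n$ independent positions from $\pi^n_{l-1}$ at time $(l-1)\Delta$ and give them unit weights. Run \eqref{eq:sys} until time $l\Delta$, and let $\pi_l^n\in\cP$ be the normalized weighted empirical measure. This is the bootstrap filter. The case $\ell=1$ is the filter without resampling.

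The exact filter satisfies $\pi_l^*=\Phi_l(\pi^*_{l-1})$ with $\pi_0^*=\xi_0$. Here $\Phi_l(\rho)$ is the normalization of $E[A(l\Delta)\delta_{X(l\Delta)}\mid B]$, for one particle started at time $(l-1)\Delta$ with law $\rho$ and weight one.

For $\pi,\rho\in\cP$, let $\mathsf n(\pi\,|\,\rho)$ be the least $j\ge0$ such that $\pi=\theta\rho+\chi$ for some $\theta\in[0,1]$ and some $\chi\in\cM$ supported on at most $j$ points. It is infinite if there is no such $j$. Let
\begin{equation}\label{eq:Lambda}
\Lambda=\lim_{S\to\infty}\frac1S\,E\sup_\phi\Big[\int_0^S\beta^T(\phi)\,dB-\frac12\int_0^S\dot\phi^T(\sigma\sigma^T)^{-1}(\phi)\dot\phi\,dt\Big],\qquad K_t=\frac{27}{256\,\Lambda^3t^3}.
\end{equation}
The supremum is over paths $\phi$ in $\TT$ with square integrable derivative, and the first integral is defined by integration by parts. The same variational problem underlies the randomly forced Burgers equation \cite{EKMS}. Lemma \ref{lem:mom} shows that $\Lambda$ exists and lies in $(0,\infty)$.

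\begin{theorem}\label{thm:filter}
Suppose that Condition \ref{c:filt} holds and $\kappa(n)=1$. For almost every $B$, the conditional law of $(\pi_1^n,\dots,\pi_\ell^n)$ given $B$ satisfies an LDP on $\cP^\ell$ with speed $(\log n)^4$ and good rate function
\begin{equation}\label{eq:Ifilt}
K_\Delta\sum_{l=1}^\ell\mathsf n\big(\pi_l\,|\,\Phi_l(\pi_{l-1})\big),\qquad\pi_0=\xi_0.
\end{equation}
In particular, for $0<r<\max_x\|\delta_x-\pi_\ell^*\|_{BL}$,
\[
P\big(\|\pi_\ell^n-\pi_\ell^*\|_{BL}>r\ \big|\ B\big)=\exp\big\{-(K_\Delta+o(1))(\log n)^4\big\}.
\]
\end{theorem}

The constant depends neither on the observation path nor on the size of the error. Resampling more often improves it in proportion to $\Delta^{-3}$, but does not change the speed.

\subsection{Intensity of the Common Noise}

The last result covers other intensities. In parts (ii) and (iii), $\Phi_l$ is defined with $\kappa=0$, so it is the transition operator of $X$ over time $\Delta$. We write $R(\cdot\|\cdot)$ for relative entropy.

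\begin{theorem}\label{thm:int}
Suppose that $\kappa(n)\to0$.
\begin{enumerate}[(i)]
\item If Conditions \ref{c:lip} and \ref{c:ell} hold and $\kappa(n)\log n\to\infty$, then $\{\mu^n\}$ satisfies an LDP on $\cK$ with speed $\kappa(n)^{-2}$ and good rate function $I_\infty(\nu)=\inf\{\frac12\|\varphi\|_2^2:\nu=\Psi(\nu,\varphi)\}$.
\item If Condition \ref{c:filt} holds and $n^{1/4}\kappa(n)/\log n\to\infty$, then for almost every $B$ the conditional law of $(\pi_1^n,\dots,\pi_\ell^n)$ satisfies an LDP with speed $(\log n/\kappa(n))^4$ and rate function \eqref{eq:Ifilt}.
\item If Condition \ref{c:filt} holds and $n^{1/4}\kappa(n)/\log n\to0$, then for almost every $B$ it satisfies an LDP with speed $n$ and rate function $\sum_lR(\pi_l\,\|\,\Phi_l(\pi_{l-1}))$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorems \ref{thm:log} and \ref{thm:int}(i)}\label{sec:log}

Let $a_n=(\log n)^2$ for Theorem \ref{thm:log}, and $a_n=\kappa(n)^{-2}$ for Theorem \ref{thm:int}(i). We refer to the latter as the case $\la=\infty$.

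Given controls $u=(u_1,\dots,u_n)$ and $v$, replace $dW_i$ by $dW_i+u_i\,dt$ and $\kappa(n)\,dB$ by $\kappa(n)\,dB+v\,dt$ in \eqref{eq:sys}. Denote the resulting processes by $\bar X_i,\bar A_i,\bar\mu^n$, and put $\bar Z_i=(\bar X_i,\bar Y_i)$ with $\bar Y_i=\log\bar A_i$. The representation of \cite{BoD,BuD} states that, for any speed $a_n$ and any bounded measurable $F$,
\begin{equation}\label{eq:rep}
\cL_n(F)=\inf_{u,v}E\big[\cE_n+F(\bar\mu^n)\big],\qquad\cE_n=\frac1{2a_n}\sum_{i=1}^n\|u_i\|_2^2+\frac{\|v\|_2^2}{2a_n\kappa(n)^2}.
\end{equation}
The infimum is over square integrable progressively measurable controls, on any filtered space carrying the Brownian motions. Requiring $\cE_n\le M$ a.s. changes the infimum by at most $2\|F\|_\infty(2\|F\|_\infty+1)/M$. To see this, switch off a nearly optimal control when its cost reaches $M$ and use Markov's inequality.

We also use the superposition principle \cite[Theorem 2.5]{Tre}. Suppose that a weakly continuous flow of probability measures $\zeta(t)$ solves a Fokker--Planck equation whose Borel coefficients are integrable with respect to $\zeta(t)\,dt$. Then it is the flow of marginals of a solution of the corresponding martingale problem. This applies to $\TT\times\R$ after an embedding in Euclidean space.

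For $h\in\R^{d+1}$ let $|h|_{x,\mu}=(h^T(\Sigma\Sigma^T)^{-1}(x,\mu)h)^{1/2}$. By Conditions \ref{c:lip} and \ref{c:ell}, replacing $(x,\mu)$ by $(x',\mu')$ changes each of $|h|_{x,\mu}$ and $|\Sigma^T(x,\mu)h|$ by at most a factor
\begin{equation}\label{eq:factor}
1+C(|x-x'|+\|\mu-\mu'\|_{BL}).
\end{equation}
Since $\gamma-\sigma^T\nabla f=\Sigma^T(-\nabla f,1)$, it follows that $\Gamma$ is continuous. It also satisfies $\sqrt{c_0}\le\Gamma\le\|\gamma\|_\infty$.

\begin{lemma}\label{lem:stab}
For every $M$ there is $C_M$ such that, if $\|\varphi\|_2^2,\|\varphi'\|_2^2\le M$,
\begin{equation}\label{eq:psilip}
\|\Psi(\nu,\varphi)-\Psi(\nu',\varphi')\|_t^2\le C_M\Big(\int_0^t\|\nu-\nu'\|_s^2\,ds+\|\varphi-\varphi'\|_2^2\Big).
\end{equation}
If $\varphi_j\to\varphi$ weakly in $L^2$, then $\Psi(\nu,\varphi_j)\to\Psi(\nu,\varphi)$. For each $\chi\in\cK$ the equation $\nu=\Psi(\nu,\varphi)+\chi$ has a unique solution $S(\chi,\varphi)$, and
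\begin{equation}\label{eq:stab}
\|\nu-S(\chi,\varphi)\|_t\le C_M\|\nu-\Psi(\nu,\varphi)-\chi\|_t\quad\text{for all }\nu\in\cK,\ t\le T.
\end{equation}
\end{lemma}

\begin{proof}
Solve \eqref{eq:frozen} with $u=0$ for both sets of data, using the same $Z(0)$ and $W$. The Cauchy--Schwarz, Doob and Gronwall inequalities give
\[
E\sup_{s\le t}|Z-Z'|^2\le C_M\int_0^t\|\nu-\nu'\|_s^2\,ds+C_ME\sup_{s\le T}\Big|\int_0^s\Xi(X,\nu)(\varphi-\varphi')\,dr\Big|^2.
\]
The last expectation is at most $C\|\varphi-\varphi'\|_2^2$. It tends to zero as $\varphi'\to\varphi$ weakly, by equicontinuity and dominated convergence. Moreover $E\sup_te^{2Y(t)}\le C_M$, and for $z=(x,y)$, $z'=(x',y')$,
\begin{equation}\label{eq:elem}
\|e^y\delta_x-e^{y'}\delta_{x'}\|_{BL}\le2(e^y+e^{y'})|z-z'|.
\end{equation}
This proves the first two assertions. The remaining ones follow from \eqref{eq:psilip} by Picard iteration and Gronwall's inequality.
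\end{proof}

Call a sequence of controls \emph{admissible} if, for some constant $M$, a.s.
\[
\sum_i\|u_i^n\|_2^2\le M(\log n)^2\quad\text{and}\quad\|v^n\|_2^2\le M.
\]
A sequence with $\cE_n$ bounded by a constant is admissible, in every regime of this section. The next lemma separates the heavy particles from the rest. It requires no time regularity of $\bar\mu^n$.

\begin{lemma}\label{lem:bulk}
Fix $\delta\in(0,1)$ and admissible controls, and let
\[
\chi^n(t)=\frac1n\sum_{i=1}^n\big(\bar A_i(t)-n^{1-\delta}\big)^+\delta_{\bar X_i(t)}.
\]
Then $\|\bar\mu^n-\Psi(\bar\mu^n,v^n)-\chi^n\|_T\to0$ in probability.
\end{lemma}

\begin{proof}
\emph{Step 1: a moment bound.} Let $\theta_i$ be the first time at which $\bar A_i=n^{1-\delta}$, and let
\[
U(t)=1+\frac1n\sum_i\bar A_i(t\wedge\theta_i)^{1+\delta}.
\]
Write $|u|^2=\sum_i|u_i|^2$. Before $\theta_i$ we have $\bar A_i^{1+\delta}\le n^{1-\delta^2}$. Hence, by the Cauchy--Schwarz inequality,
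\[
\frac1n\sum_i\bar A_i^{1+\delta}|u_i|1_{\{t<\theta_i\}}\le n^{-\delta^2/2}U^{1/2}|u|.
\]
By It\^o's formula the drift of $U$ is at most $qU$, where $q=C(1+|v^n|+n^{-\delta^2/2}|u|)$. Thus $U(t)\exp\{-\int_0^tq\}$ is a nonnegative supermartingale. Admissibility bounds $\int_0^Tq$ by a constant, so $\sup_tU(t)$ is bounded in probability.

\emph{Step 2: the unweighted flow.} Let $\zeta^n(t)=\frac1n\sum_i\delta_{\bar Z_i(t)}$. For each outcome, let $\tilde\zeta^n(t)$ be the law of $Z(t)$ in \eqref{eq:frozen} with $u=0$ and the realized values $\nu=\bar\mu^n$, $\varphi=v^n$. The flow $\tilde\zeta^n$ solves the Fokker--Planck equation with diffusion matrix and drift
\[
G^n(t,x)=\Sigma\Sigma^T(x,\bar\mu^n(t)),\qquad g^n(t,x)=g(x,\bar\mu^n(t))+\Xi(x,\bar\mu^n(t))v^n(t).
\]
Tested against $f\in C_c^\infty(\TT\times\R)$, the flow $\zeta^n$ solves the same equation up to three errors. These are a martingale with quadratic variation $O(n^{-1}+\kappa(n)^2)$, a term $O(\kappa(n)^2)$, and a term bounded by $\frac Cn\sum_i\int|u_i|\,dt=O(n^{-1/2}\log n)$. Every subsequence has a further subsequence along which the errors tend to zero a.s., uniformly in $t$, for a countable dense set of $f$. Fix an outcome for which they do.

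Along a further subsequence, $\int_0^tG^n\,ds$ and $\int_0^tg^n\,ds$ converge uniformly in $(t,x)$ by the Arzel\`a--Ascoli theorem, and $|v^n|$ converges weakly in $L^2$. The limits are the time integrals of coefficients $G^\infty$ and $g^\infty$. The matrix $G^\infty\ge c_0\mathrm{Id}$ is bounded and uniformly Lipschitz in $x$. The bound and the Lipschitz constant of $g^\infty(t,\cdot)$ are square integrable in $t$.

Both flows are asymptotically equicontinuous in the vague topology, so we may assume that they converge vaguely, uniformly in $t$. Approximating the limits by flows that are piecewise constant in time shows that both solve the Fokker--Planck equation with coefficients $(G^\infty,g^\infty)$ and initial value $\xi_0\otimes\delta_0$. Testing with cutoffs in $y$ shows that they have mass one, so the convergence is weak. Since $(G^\infty)^{1/2}$ is Lipschitz in $x$, the martingale problem is well posed, and the superposition principle shows that the two limits coincide. Consequently the bounded Lipschitz distance between $\zeta^n(t)$ and $\tilde\zeta^n(t)$ tends to zero in probability, uniformly in $t$.

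\emph{Step 3.} We have $\bar\mu^n-\chi^n=\frac1n\sum_i(\bar A_i\wedge n^{1-\delta})\delta_{\bar X_i}$. Replacing $n^{1-\delta}$ by a fixed level $L$ removes mass at most $L^{-\delta}\sup_tU(t)$. Replacing $e^Y$ by $e^Y\wedge L$ in $\Psi(\bar\mu^n,v^n)$ removes mass at most $C/L$. By Step 2, the two truncated flows are asymptotically equal. Let $L\to\infty$ and use Step 1.
\end{proof}

\subsection{Laplace Upper Bound}

For $f\in C^{1,2}([0,T]\times\TT)$ let
\[
V_\nu^f(t)=\int_0^t\max_x\big|\gamma(x,\nu(s))-\sigma^T(x,\nu(s))\nabla f(s,x)\big|^2\,ds\ \ge\ V_\nu(t).
\]
Define $I_f\le I$ by \eqref{eq:I} with $V^f_\nu$ in place of $V_\nu$.

\begin{lemma}\label{lem:upper}
If $\la<\infty$, the Laplace upper bound holds with $I_f$, for every such $f$. If $\la=\infty$, it holds with $I_\infty$.
\end{lemma}

\begin{proof}
Fix a bounded Lipschitz $F$, controls with $\cE_n\le M$, and $\delta\in(0,1/3)$. By It\^o's formula,
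\[
\bar Y_i(t)=\int_0^t\big[\gamma-\sigma^T\nabla f\big]^Tu_i\,ds+N_i(t)+O(1).
\]
Here the $O(1)$ term is bounded by a constant, and $N_i$ is a martingale with quadratic variation at most $C$. By the exponential martingale inequality, $\max_i\sup_t|N_i(t)|\le(\log n)^{2/3}$ with probability tending to one. On this event, for large $n$, every particle with $\theta_i\le T$ satisfies
\begin{equation}\label{eq:CS}
(1-2\delta)^2(\log n)^2\le\|u_i\|_2^2\;V^f_{\bar\mu^n}(\theta_i),
\end{equation}
by the Cauchy--Schwarz inequality.

Let $\la\in(0,\infty)$ and $\nu^n=S(\chi^n,v^n)$. By Lemma \ref{lem:bulk} and \eqref{eq:stab}, $\|\bar\mu^n-\nu^n\|_T\to0$ in probability. By \eqref{eq:factor}, the ratio $V^f_{\bar\mu^n}/V^f_{\nu^n}$ then tends to one in probability, uniformly in time. Also $\tau_j(\chi^n)$ is at least the $j$-th smallest of the $\theta_i$. Summing \eqref{eq:CS}, we find that with probability tending to one,
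\[
I_f(\nu^n)\le\frac{\|v^n\|_2^2}{2\la^2}+\sum_{i:\,\theta_i\le T}\frac1{2V^f_{\nu^n}(\theta_i)}\le(1-3\delta)^{-2}\cE_n.
\]
Since $F$ is bounded and Lipschitz,
\[
\liminf_nE[\cE_n+F(\bar\mu^n)]\ge\inf(F+I_f)-\big((1-3\delta)^{-2}-1\big)M.
\]
Let $\delta\to0$. Then use \eqref{eq:rep} and let $M\to\infty$.

If $\la=0$, then $\|v^n\|_2\to0$, and by \eqref{eq:psilip} the same argument applies with $\nu^n=S(\chi^n,0)$. If $\la=\infty$, then $\sum_i\|u_i\|_2^2=o((\log n)^2)$. So \eqref{eq:CS} shows that $\chi^n=0$ with probability tending to one, and on that event $I_\infty(S(0,v^n))\le\cE_n$.
\end{proof}

\subsection{Laplace Lower Bound}

We need three lemmas. The first identifies $\Gamma$ as the best rate at which a particle can gain weight. For a Lipschitz path $z=(x,y)$ in $\TT\times\R$, we call $\int|\dot z|_{x,\mu}\,dt$ its $\mu$-length and the increment of $y$ its rise.

\begin{lemma}\label{lem:climb}
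Given $\mu\in\cM$ and $\eps>0$, there is $C$ with the following property. For all $x,x'\in\TT$ and $y>0$ there is a path from $(x,0)$ to $(x',y)$ that never exceeds height $y$ and has $\mu$-length at most $(1+\eps)y/\Gamma(\mu)+C$.
\end{lemma}

\begin{proof}
Let $\Gamma'=\Gamma(\mu)/(1+\eps)$. We claim that some path with closed torus component has rise greater than $\Gamma'$ times its length. Suppose not. Let $f(x)$ be the supremum of $(\text{rise}-\Gamma'\cdot\text{length})$ over paths whose torus component goes from $0$ to $x$. Appending horizontal segments shows that $f$ is finite and Lipschitz.

At a point $x$ where $f$ is differentiable, append a short segment with velocity $\Sigma(x,\mu)u$. Since $|\Sigma u|_{x,\mu}\le|u|$, we get $\nabla f^T\sigma u\ge\gamma^Tu-\Gamma'|u|$ for all $u\in\R^m$. Thus $|\gamma-\sigma^T\nabla f|\le\Gamma'$ a.e. Mollifying $f$ gives $\Gamma(\mu)\le\Gamma'$, a contradiction.

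Now move horizontally from $x$ to the closed path. Repeat that path until the height first equals $y$, and then move horizontally to $x'$.
\end{proof}

The second lemma attaches labels to the atoms of $\chi$, which may merge and split.

\begin{lemma}\label{lem:label}
Let $\chi\in\cK$ have exactly $K$ finite times $\tau_j=\tau_j(\chi)$, all positive. For each $\eps>0$ there are Lipschitz paths $x_j$ in $\TT$ and $w_j\ge0$, for $1\le j\le K$, such that $w_j=0$ on $[0,\tau_j]$ and $\|\sum_jw_j\delta_{x_j}-\chi\|_T\le\eps$.
\end{lemma}

\begin{proof}
Fix $r\in(0,1)$. Choose a partition of $[0,T]$ that contains the $\tau_j$ and on each of whose intervals $\chi$ varies by at most $r^2$. Consider one interval $[s,t]$, and let $K'$ be the number of $j$ with $\tau_j\le s$. Having at least $j$ support points is an open condition, so both $\chi(s)$ and $\chi(t)$ are supported on at most $K'$ points. Assume inductively that $\chi(s)=\sum_{j\le K'}w_j(s)\delta_{x_j(s)}$.

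Group the support points of $\chi(s)$ and $\chi(t)$ into clusters, by linking points at distance less than $r$. There are at most $2K$ clusters, each has diameter at most $2Kr$, and distinct clusters are at least $r$ apart. Testing against $(r-\mathrm{dist}(\cdot,\text{cluster}))^+$ shows that the masses given to a cluster by $\chi(s)$ and $\chi(t)$ differ by at most $r$.

Perform three linear moves on $[s,t]$. First, transfer the mass of each cluster to one of its labels, or reduce it to zero if the cluster has no atom of $\chi(t)$. Second, move each label that still has mass to an atom of $\chi(t)$ in its cluster, and move massless labels with index at most $K'$ to the remaining atoms. Third, adjust the masses to those of $\chi(t)$.

Throughout, the mass attached to a cluster lies between its two values and stays within distance $4Kr$ of every point of the cluster. So the distance from $\chi(s)$ is at most $4Kr\|\chi\|_T+2Kr$. Take $r$ small.
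\end{proof}

The third lemma steers one particle along a prescribed path. Write $\Sigma^+=\Sigma^T(\Sigma\Sigma^T)^{-1}$, so that $|\Sigma^+h|=|h|_{x,\mu}$.

\begin{lemma}\label{lem:steer}
Let $z^n$ be Lipschitz paths with $z^n(0)=\bar Z_j(0)$, and let $\|v^n\|_2$ be bounded by a constant. Use the feedback control
\[
u_j=\Sigma^+(\bar X_j,\bar\mu^n)\big[\dot z^n+\sqrt{\log n}\,(z^n-\bar Z_j)\big].
\]
Then, whatever the other controls, $\sup_t|\bar Z_j-z^n|\to0$ in probability, and
\[
\|u_j\|_2\le\Big(\int_0^T|\dot z^n|^2_{\bar X_j,\bar\mu^n}\,dt\Big)^{1/2}+C\sqrt{\log n}\,\sup_t|\bar Z_j-z^n|.
\]
\end{lemma}

\begin{proof}
Let $p=\sqrt{\log n}$. The difference $\hat Z=\bar Z_j-z^n$ solves $d\hat Z=-p\hat Z\,dt+dN$. Here $N(0)=0$, the drift of $N$ is bounded by $C(1+|v^n|)$, and its diffusion coefficient is bounded. So the laws of $N$ are tight in $C([0,T]:\R^{d+1})$. The first claim now follows from
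\[
\hat Z(t)=e^{-pt}N(t)+\int_0^tp\,e^{-p(t-s)}\big(N(t)-N(s)\big)\,ds.
\]
The second is the triangle inequality.
\end{proof}

We now prove the Laplace lower bound. Fix a bounded Lipschitz $F$ and a decomposition $\nu=\Psi(\nu,\varphi)+\chi$ with finite cost in \eqref{eq:I}. If $\la=\infty$, take $\chi=0$. Fix $\eps\in(0,1)$, and let $K,\tau_j,x_j,w_j$ be as in Lemma \ref{lem:label}.

For each $j\le K$ we plan a path $z_j^n$ for particle $j$. On $[\tau_j,T]$ let
\[
z_j^n=\big(x_j,\ \log(n(w_j+\eps))\big).
\]
The energy of this part is bounded in $n$. On $[0,\tau_j]$ the path has to climb from the initial state to $(x_j(\tau_j),y^*)$, where $y^*=\log(n\eps)$.

Divide $[0,\tau_j]$ into intervals of lengths $t_l$. Let $\nu_l$ be the value of $\nu$ at the left endpoint of the $l$-th interval, and put $\Gamma_l=\Gamma(\nu_l)$ and $V'=\sum_l\Gamma_l^2t_l$. On the $l$-th interval, rise by $y^*\Gamma_l^2t_l/V'$ along a path given by Lemma \ref{lem:climb} with $\mu=\nu_l$ and parameter $\eps'$, traversed at constant speed. The total energy, in the norms $|\cdot|_{x,\nu_l}$, is at most
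\[
\sum_l\frac1{t_l}\Big((1+\eps')\frac{y^*\Gamma_lt_l}{V'}+C\Big)^2=(1+\eps')^2\frac{(y^*)^2}{V'}+O(\log n).
\]
Take $\eps'$ small and the partition fine. By \eqref{eq:factor} we obtain paths $z_j^n$ that stay at or below $y^*$ on $[0,\tau_j]$ and whose energy on $[0,T]$, in the norms $|\cdot|_{x,\nu(t)}$, is at most
\begin{equation}\label{eq:plan}
(1+\eps)\frac{(\log n)^2}{V_\nu(\tau_j)}\quad\text{for large }n.
\end{equation}

Use $v^n=\varphi$, the controls of Lemma \ref{lem:steer} for $j\le K$, and $u_i=0$ for $i>K$. Switch off the $u_j$ if their total energy reaches $M(\log n)^2$. For large $M$ this happens with probability tending to zero, and it makes the controls admissible.

Apply Lemma \ref{lem:bulk} with $\delta=1/2$. With probability tending to one, no uncontrolled particle reaches weight $\sqrt n$, by the martingale bound in the proof of Lemma \ref{lem:upper}. Lemma \ref{lem:steer} therefore gives $\|\chi^n-\chi\|_T\le(K+2)\eps$ with probability tending to one. Since $\nu=S(\chi,\varphi)$, \eqref{eq:stab} shows that
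\[
P\big(\|\bar\mu^n-\nu\|_T\le C'\eps\big)\to1,
\]
where $C'$ depends only on $K$, $\|\varphi\|_2$ and the coefficients. Combining this with \eqref{eq:factor}, \eqref{eq:plan} and Lemma \ref{lem:steer}, and using that $\cE_n$ is bounded, we get for $\la<\infty$
\[
\limsup_nE[\cE_n+F(\bar\mu^n)]\le\frac{\|\varphi\|_2^2}{2\la^2}+\sum_{j\le K}\frac1{2V_\nu(\tau_j)}+F(\nu)+O(\eps).
\]
For $\la=\infty$ the bound is $\frac12\|\varphi\|_2^2+F(\nu)+O(\eps)$. Letting $\eps\to0$ and using \eqref{eq:rep} proves the Laplace lower bound.

\subsection{Rate Function Property and Completion of the Proof}

Each $I_f$ is lower semicontinuous. Indeed, let $\nu_i\to\nu$ with $I_f(\nu_i)$ bounded, and take nearly optimal pairs $(\varphi_i,\chi_i)$. Along a subsequence, $\varphi_i\to\varphi$ weakly. By Lemma \ref{lem:stab}, $\chi_i\to\chi=\nu-\Psi(\nu,\varphi)$, which is nonnegative. If $\chi(t)$ has at least $j$ support points, then so does $\chi_i(t)$ for large $i$. Hence $\limsup_i\tau_j(\chi_i)\le\tau_j(\chi)$. Fatou's lemma and the weak lower semicontinuity of the norm give $I_f(\nu)\le\liminf_iI_f(\nu_i)$.

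Given $\nu$ and $\eps>0$, there is $f$ with
\begin{equation}\label{eq:adapt}
V^f_\nu\le(1+\eps)^2V_\nu.
\end{equation}
To construct it, choose a nearly optimal function in the definition of $\Gamma(\nu(t))$ for each $t$. By \eqref{eq:factor} this function remains nearly optimal at nearby times. Glue finitely many of them with a smooth partition of unity in $t$, and use the convexity of the norm.

It follows that $I=\sup_fI_f$, so $I$ is lower semicontinuous. By Lemma \ref{lem:upper} and \eqref{eq:ext},
\[
\lim_{r\downarrow0}\limsup_na_n^{-1}\log P(\|\mu^n-\nu\|_T<r)\le-\sup_fI_f(\nu)=-I(\nu).
\]
This gives the upper bound for compact sets and proves part 1 of Theorem \ref{thm:log}. Under Condition \ref{c:corr}, a single $f$ satisfies $I_f\ge(1+\eps)^{-2}I$ on all of $\cK$, and part 2 follows on letting $\eps\to0$.

For part 3, choose $f$ satisfying \eqref{eq:adapt} for $\mu^*$. If $\nu=S(\chi,0)\ne\mu^*$, then $\tau_1(\chi)<\infty$, and $\nu=\mu^*$ before time $\tau_1(\chi)$ by \eqref{eq:stab}. Thus $I_f(\nu)\ge1/(2V^f_{\mu^*}(T))$ for every $\nu\ne\mu^*$, and \eqref{eq:ext} gives the upper bound. For the lower bound take $\chi(t)=L(t-T+\eps)^+\delta_0$. For large $L$, the flow $\nu=S(\chi,0)$ satisfies $\|\nu-\mu^*\|_T>r$ and $I(\nu)\le1/(2V_{\mu^*}(T-\eps))$. Let $\eps\to0$.

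Finally, by Lemma \ref{lem:stab} the map $\varphi\mapsto S(0,\varphi)$ is continuous on weakly compact balls. So $I_\infty$ is good, and the two Laplace bounds give Theorem \ref{thm:int}(i). \hfill\qed

\section{Proof of Theorem \ref{thm:n}}\label{sec:n}

We use \eqref{eq:rep} with $a_n=n$. It suffices to show that, for every $\nu$, both the upper and the lower limit of $-\frac1n\log P(\|\mu^n-\nu\|_T<r)$ tend to $J(\nu)$ as $r\downarrow0$. This implies the weak LDP and the lower semicontinuity of $J$.

\subsection{Upper Bound}

Suppose that $L'<L$ and that $\liminf_n-\frac1n\log P(\|\mu^n-\nu\|_T<r)<L'$ for every $r>0$. We show that $J(\nu)\le L$.

Choose a Lipschitz $F$ with values in $[0,L]$ that vanishes on the ball of radius $r$ about $\nu$ and equals $L$ outside the ball of radius $2r$. By \eqref{eq:rep}, for infinitely many $n$ there are controls with $E[\cE_n+F(\bar\mu^n)]<L'$. By Markov's inequality, with probability at least $1-L'/L$ we have
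\[
\cE_n<L\quad\text{and}\quad\|\bar\mu^n-\nu\|_T<2r.
\]
Let $\zeta^n(t)=\frac1n\sum_i\delta_{\bar Z_i(t)}$. For $f\in C_c^\infty([0,T]\times\TT\times\R)$, the martingale part of $\il f(t),\zeta^n(t)\ir$ has quadratic variation $O(1/n)$, whatever the controls.

Let $r\to0$ and select one outcome for each $n$ in a subsequence. We obtain a deterministic sequence along which $\cE_n<L$, $\bar\mu^n\to\nu$, and these martingales tend to zero uniformly for a countable dense set of $f$. In particular $\nu(0)=\xi_0$. As in Lemma \ref{lem:bulk}, we may assume that $\zeta^n\to\zeta$ vaguely, uniformly in time. We may also assume that $v^n\to\varphi$ weakly and that $\frac1{2n}\sum_i\|u_i\|_2^2\to e_1$. Then $e_1+\|\varphi\|_2^2/(2\la^2)\le L$, with $\varphi=0$ if $\la=0$.

Let $\mathcal G_t$ be the generator of \eqref{eq:frozen} with $u=0$. It\^o's formula and the Cauchy--Schwarz inequality give, in the limit,
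\[
\Big|\il f(T),\zeta(T)\ir-\il f(0),\zeta(0)\ir-\int_0^T\il\partial_tf+\mathcal G_tf,\zeta(t)\ir\,dt\Big|^2\le2e_1\int_0^T\il|\Sigma^T\nabla f|^2,\zeta(t)\ir\,dt.
\]
By the Riesz representation theorem, $\zeta$ solves the Fokker--Planck equation of \eqref{eq:frozen} with a feedback control $u(t,z)$ that satisfies $\frac12\int_0^T\il|u|^2,\zeta(t)\ir\,dt\le e_1$. The coefficients are integrable, so $\zeta(t)$ has mass one. The superposition principle then provides a solution of \eqref{eq:frozen} with marginals $\zeta$ and control $u(t,Z(t))$.

For continuous $\phi\ge0$ on $\TT$ we have $\il e^y\phi(x),\zeta^n(t)\ir=\il\phi,\bar\mu^n(t)\ir$. Fatou's lemma gives $E[e^{Y(t)}\delta_{X(t)}]\le\nu(t)$. Hence $J(\nu)\le L$.

\subsection{Lower Bound}

Let $\nu(0)=\xi_0$, and let $\varphi$ and $(Z,u,W)$ satisfy the constraint in \eqref{eq:J} with finite cost. By \eqref{eq:rep}, it suffices to construct, for each $r>0$, controls whose expected cost is asymptotically at most $r$ more than this cost and for which
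\begin{equation}\label{eq:goal}
\limsup_nP(\|\bar\mu^n-\nu\|_T>r)\le r.
\end{equation}

\emph{Damping.} Let $C_1$ be the constant in \eqref{eq:ito} below, which depends only on the coefficients. For a level $\rho_0$ put
\[
\rho(t)=\int_0^t|u|\,ds,\qquad D(t)=(C_1+\|\gamma\|_\infty)(\rho(t)-\rho_0)^+.
\]
The process $Y$ is at most $C+\|\gamma\|_\infty\rho$ plus a martingale with bounded quadratic variation. Therefore
\begin{equation}\label{eq:damp}
E\sup_t\exp\{C_1\rho(t)+2(Y(t)-D(t))\}\le C(\rho_0).
\end{equation}
So the flow $\nu'(t)=E[e^{Y(t)-D(t)}\delta_{X(t)}]$ belongs to $\cK$. It satisfies $\nu'\le\nu$, and $\chi=\nu-\nu'\in\cK$ vanishes at time zero.

\emph{The controls.} Fix $\eps\in(0,1)$. Using a partition of unity on $\TT$, approximate $\chi$ within $\eps/4$ by $\sum_{j\le K}w_j(t)\delta_{x_j}$, where the $x_j$ are fixed points and the $w_j\ge0$ are Lipschitz and vanish near $t=0$. As in Section \ref{sec:log}, steer particles $1,\dots,K$ so that their contribution to $\bar\mu^n$ is within $\eps/2$ of $\chi$, with probability tending to one. This takes energy $O((\log n)^2)=o(n)$.

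Take $n$ independent copies $(Z_i,u_i,W_i,\rho_i,D_i)$ of the processes above, and an independent $B$. Relabel the copies, by a permutation that depends only on their initial positions, so that $\frac1n\sum_i|X_i(0)-x_i^n|^2\to0$ in probability. Use these $W_i$ as the individual noises and take $v^n=\varphi$. For $i>K$ use the control
\[
u_i-\dot D_i\,\Sigma^+(\bar X_i,\bar\mu^n)\mathbf e,\qquad\mathbf e=(0,\dots,0,1)^T.
\]
The second term adds exactly $-\dot D_i$ to the drift of $\bar Y_i$. Its norm is at most $C|u_i|1_{\{\rho_i>\rho_0\}}$. We can therefore fix $\rho_0$, independently of $\eps$, so large that the expected cost has the required bound.

\emph{Stability.} For $i>K$ let $\hat Z_i=\bar Z_i+D_i\mathbf e-Z_i$, and let $d(t)=\|\bar\mu^n(t)-\nu(t)\|_{BL}$. By It\^o's formula, the drift of $|\hat Z_i|^2$ is at most
\begin{equation}\label{eq:ito}
C_1(1+|\varphi|+|u_i|)\big(|\hat Z_i|^2+d^2\big)+C_1\kappa(n)^2.
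\end{equation}
Hence the drift of $U=\frac1n\sum_{i>K}e^{-C_1\rho_i}|\hat Z_i|^2$ is at most $q\,(U+d^2+\kappa(n)^2)$, where
\[
q=C_1\Big(1+|\varphi|+\frac1n\sum_i|u_i|e^{-C_1\rho_i}\Big).
\]
The integral $\int_0^Tq\,dt$ is bounded by a constant.

Let $d_0(t)$ be defined like $d(t)$, but with $\bar A_i\delta_{\bar X_i}$ replaced by $e^{Y_i-D_i}\delta_{X_i}$ for $i>K$. By \eqref{eq:damp} and the law of large numbers for Banach space valued variables, $P(\sup_td_0>\eps)\to0$. By \eqref{eq:elem} and the Cauchy--Schwarz inequality,
\[
d\le d_0+C\sqrt{\Upsilon U},\qquad\Upsilon=\frac1n\sum_{i>K}e^{C_1\rho_i}\big(e^{2\bar Y_i}+e^{2(Y_i-D_i)}\big).
\]
The argument for \eqref{eq:damp} applies also to $\bar Y_i$. So $E\sup_t\Upsilon$ is bounded, independently of $n$ and $\eps$.

Fix $L\ge1$ and stop when $\Upsilon>L$ or $d_0>\eps$. Until then $d^2\le2\eps^2+CLU$, so the stopped process
\[
\big(U+\eps^2+\kappa(n)^2\big)\exp\Big\{-CL\int_0^tq\Big\}
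\]
is a nonnegative supermartingale. Since $EU(0)\to0$, the probability that $U$ exceeds $\eps$ before the stopping time is asymptotically at most $e^{CL}\eps$. Therefore
\[
\limsup_nP\big(\sup_td>\eps+C\sqrt{L\eps}\big)\le C/L+e^{CL}\eps.
\]
Choosing first $L$ large and then $\eps$ small proves \eqref{eq:goal}. \hfill\qed

\section{Proof of Theorems \ref{thm:filter} and \ref{thm:int}(ii), (iii)}\label{sec:filter}

We treat $\kappa(n)=1$ and $\kappa(n)\to0$ together. Write $\kappa=\kappa(n)$, and let $a_n=(\log n/\kappa)^4$. Denote by $P_{s,x}$ the law of $dX=b\,dt+\sigma\,dW$ started from $x$ at time $s$.

Following Clark \cite{Cla}, define for a continuous path $\omega$
\[
H_{s,t}=\beta^T(X(t))(\omega(t)-\omega(s))-\int_s^t(\omega(r)-\omega(s))^T\,d\beta(X(r)).
\]
This functional is continuous in $t$ and additive over adjacent intervals. For $\omega=B$ it equals $\int_s^t\beta^T(X)\,dB$. Thus the conditional law given $B=\omega$ is obtained by using the weights
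\[
A_{s,t}=\exp\Big\{\kappa H_{s,t}-\frac{\kappa^2}2\int_s^t|\beta(X)|^2\,dr\Big\}.
\]
Let $|\omega|_{s,t}=\sup_{s\le r\le t}|\omega(r)-\omega(s)|$. By It\^o's formula,
\begin{equation}\label{eq:G}
H_{s,t}=H'+N(t),\qquad|H'|\le C|\omega|_{s,t}(1+t-s),\qquad\il N\ir(t)\le C|\omega|_{s,t}^2(t-s),
\end{equation}
where $N$ is a continuous martingale.

\subsection{Tails of the Weights}

\begin{lemma}\label{lem:mom}
The limit $\Lambda$ in \eqref{eq:Lambda} exists and lies in $(0,\infty)$. For fixed $s<t$ and Wiener almost every $\omega$,
\[
\lim_{|p|\to\infty}|p|^{-4/3}\log E_{s,x}\,e^{pH_{s,t}}=\Lambda(t-s),\quad\text{uniformly in }x.
\]
\end{lemma}

\begin{proof}
Let $\cV_S(x,\omega)$ be the supremum in \eqref{eq:Lambda} over paths with $\phi(0)=x$, with $\omega$ in place of $B$. Let $\cV^+_S$ and $\cV^-_S$ be its supremum and infimum over $x$. Integration by parts shows that they are bounded in absolute value by $C(S)(1+|\omega|^2_{0,S})$.

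With $\omega$ a Brownian motion, $E\cV^+_S$ is subadditive in $S$ and $E\cV^-_S$ is superadditive. Replacing the part of a path on $[0,1]$ by a segment from $x$ shows that, for $S\ge1$,
\[
\cV^-_S\ge\cV_S^+-\cV_1^+-C(1+|\omega|_{0,1}).
\]
So $E\cV_S^+/S$ and $E\cV^-_S/S$ have the same finite limit $\Lambda$, and $\Lambda\ge E\cV_S^-/S$ for all $S\geq1$. Choose $x_\pm$ with $\beta(x_+)\ne\beta(x_-)$. Moving to the better of these two points during $[0,1]$ and staying there gives
\[
E\cV^-_S\ge E\max_\pm\beta^T(x_\pm)(\omega(S)-\omega(1))-C=c_1\sqrt{S-1}-C,\qquad c_1>0.
\]
Hence $\Lambda>0$.

For $\eps\le1$, let $X^\eps$ solve $dX^\eps=\eps b\,dr+\sqrt\eps\,\sigma\,dW$ with $X^\eps(0)=x$. Put
\[
\cV^\eps_S(x,\omega)=\eps\log E\exp\{\eps^{-1}H_{0,S}(X^\eps)\}.
\]
Up to a term of order $\eps$, $H_{0,S}(X^\eps)$ is a continuous function of $X^\eps(S)$ and of $\sqrt\eps\int_0^S(\omega-\omega(0))^T(D\beta\,\sigma)(X^\eps)\,dW$. This martingale has quadratic variation at most $C\eps S|\omega|_{0,S}^2$. This bound and Jensen's inequality give
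\begin{equation}\label{eq:dom}
|\cV^\eps_{S'}(x,\omega)|\le C(S)(1+|\omega|_{0,S}^2)\quad\text{for }S'\le S.
\end{equation}
Apply the Freidlin--Wentzell LDP to the pair formed by $X^\eps$ and the martingale, and then Varadhan's lemma \cite{DZ,BoD}. The moment condition in that lemma follows from the same bound on the quadratic variation. We obtain $\cV^\eps_S(x_\eps,\omega)\to\cV_S(x,\omega)$ whenever $x_\eps\to x$. The convergence is therefore uniform in $x$. By \eqref{eq:dom}, the means of $\sup_x\cV^\eps_S$ and $\inf_x\cV_S^\eps$ converge to $E\cV_S^+$ and $E\cV_S^-$.

Now let $p\ge1$, $\eps=p^{-2/3}$, and $\omega^\eps(r)=\eps^{-1/2}(\omega(s+\eps r)-\omega(s))$. The path $\omega^\eps$ is again a Brownian motion. Since $p\sqrt\eps=\eps^{-1}$, rescaling time gives
\[
p^{-4/3}\log E_{s,x}\,e^{pH_{s,t}}=\eps\,\cV^\eps_{(t-s)/\eps}(x,\omega^\eps).
\]
Cut $[0,(t-s)/\eps]$ into $\lfloor(t-s)/(\eps S)\rfloor$ blocks of length $S$ and one shorter block. By the Markov property, the right side is at most $\eps$ times a sum of independent copies of $\sup_x\cV_S^\eps$, one for each full block, plus $\eps$ times a term bounded as in \eqref{eq:dom}. The corresponding lower bound holds with $\inf_x\cV_S^\eps$. Both bounds are free of $x$ and have variance $O(\eps)$.

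By the Chebyshev and Borel--Cantelli lemmas, along any geometric sequence of values of $p$, all limit points lie a.s. between $(t-s)E\cV^-_S/S$ and $(t-s)E\cV^+_S/S$, uniformly in $x$. Letting $S\to\infty$ proves the claim along geometric sequences. Since $p^{-1}\log E_{s,x}e^{pH_{s,t}}$ increases with $p$, and the ratio of the sequence can be taken arbitrarily close to one, the claim holds as $p\to+\infty$. For $p\to-\infty$, replace $\omega$ by $-\omega$.
\end{proof}

From now on fix $\omega$ such that Lemma \ref{lem:mom} holds for all $s=(l-1)\Delta$ and $t=l\Delta-\eta$, with rational $\eta\in[0,\Delta)$. We analyze the first step of the filter; the other steps are identical.

Let $\rho_n\to\rho$ in $\cP$, and let $P_n$ be the law of a particle with initial distribution $\rho_n$ at time $0$. By Lemma \ref{lem:mom}, for any $w_n\to\infty$ and $\theta\in\R$,
\[
w_n^{-4}\log E_n\exp\{\theta w_n^3H_{0,t}\}\to\Lambda t|\theta|^{4/3}.
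\]
The limit is differentiable and has Legendre transform $z\mapsto K_tz^4$. By the G\"artner--Ellis theorem \cite{DZ}, $H_{0,t}/w_n$ satisfies an LDP with speed $w_n^4$ and this rate function. Since $\log A_{0,t}=\kappa H_{0,t}+O(1)$, for all $q,w>0$ we have
\begin{equation}\label{eq:tail}
P_n(A_{0,t}\ge wn^q)=\exp\{-(K_tq^4+o(1))a_n\}.
\end{equation}
Write $H=H_{0,\Delta}$ and $A=A_{0,\Delta}$. Lemma \ref{lem:mom} and Chebyshev's inequality also give $c_2>0$ such that
\begin{equation}\label{eq:int}
\sup_xE_{0,x}\,e^{c_2H^4}<\infty.
\end{equation}

The next lemma shows that prescribing the mass and the position of an atom has no additional cost.

\begin{lemma}\label{lem:local}
For $w,r>0$ and a nonempty open set $O\subset\TT$,
\[
\liminf_na_n^{-1}\log P_n\big(|\log(A/(nw))|<r,\ X(\Delta)\in O\big)\ge-K_\Delta.
\]
\end{lemma}

\begin{proof}
Let $\eta>0$ be small and rational. Since $K_{\Delta-2\eta}>K_{\Delta-\eta}$, \eqref{eq:tail} gives
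\[
P_n\big(A_{0,\Delta-2\eta}<nw\le A_{0,\Delta-\eta}\big)=\exp\{-(K_{\Delta-\eta}+o(1))a_n\}.
\]
On this event the weight equals $nw$ at some time in $[\Delta-2\eta,\Delta-\eta]$. Apply the strong Markov property at the first such time. It then suffices to bound
\begin{equation}\label{eq:last}
P_{s,x}\big(X(\Delta)\in O,\ |\log A_{s,\Delta}|<r\big)
\end{equation}
away from zero, uniformly in $n$, $x$ and $s\in[\Delta-2\eta,\Delta-\eta]$.

Fix $x'\in O$. For small $\eta$, adding the drift $(x'-x)/(\Delta-s)$ brings $X(\Delta)$ into $O$ with probability at least $1/2$, at a relative entropy of at most $C/\eta$. Hence $P_{s,x}(X(\Delta)\in O)\ge e^{-C/\eta}$. On the other hand, by \eqref{eq:G}, for small $\eta$,
\[
P_{s,x}(|\log A_{s,\Delta}|\ge r)\le2\exp\Big\{-\frac{r^2}{C\eta\,|\omega|^2_{\Delta-2\eta,\Delta}}\Big\}.
\]
Since $\omega$ is continuous, the second bound is less than half of the first when $\eta$ is small enough. This bounds \eqref{eq:last} from below. Now let $\eta\to0$.
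\end{proof}

\subsection{One Step of the Filter}

Let $(X_i,A_i)$, $i\le n$, be independent copies of $(X(\Delta),A)$ under $P_n$, and let $\pi^n=\sum_iA_i\delta_{X_i}/\sum_iA_i$. The law of $(X,H)$ depends continuously on the starting point. With \eqref{eq:int}, this shows that $E_n[A\delta_{X(\Delta)}]$ converges to a nonzero measure $\bar\rho$ whose normalization is $\Phi_1(\rho)$.

\begin{lemma}\label{lem:one}
If $a_n/n\to0$, then $\pi^n$ satisfies an LDP with speed $a_n$ and rate function $K_\Delta\mathsf n(\cdot\,|\,\Phi_1(\rho))$. If $a_n/n\to\infty$, it satisfies an LDP with speed $n$ and rate function $R(\cdot\,\|\,\Phi_1(\rho))$.
\end{lemma}

\begin{proof}
Suppose that $a_n/n\to0$. Fix $\delta\in(0,1)$ and $L>0$, and put $\tilde A=A\wedge n^{1-\delta}$ and $\theta=La_n/n\to0$. If $\tilde A>e$, then $H\ge1/\kappa$, and so
\[
\theta\tilde A\le L(\log n)^4n^{-\delta}\kappa^{-4}\le L(\log n)^4n^{-\delta}H^4.
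\]
By \eqref{eq:int}, $E_n[\tilde A^2e^{\theta\tilde A}]\le C$ for large $n$. Hence, for $|\phi|\le1$,
\[
E_n\,e^{\theta\tilde A\phi(X(\Delta))}\le\exp\big\{\theta E_n[\tilde A\phi(X(\Delta))]+C\theta^2\big\}.
\]
By Chebyshev's inequality, the average of $\tilde A_i\phi(X_i)$ deviates from its mean by more than $r$ with probability at most $2\exp\{-La_n(r-C\theta)\}$. Since $L$ is arbitrary, and the unit ball of test functions is totally bounded, for every $r>0$,
\[
a_n^{-1}\log P\Big(\Big\|\frac1n\sum_i\tilde A_i\delta_{X_i}-\bar\rho\Big\|_{BL}>r\Big)\to-\infty.
\]
By \eqref{eq:tail} and $\log n=o(a_n)$, the probability that more than $j$ weights exceed $n^{1-\delta}$ is at most
\[
\exp\{-((j+1)K_\Delta(1-\delta)^4+o(1))a_n\}.
\]
Outside these two events, $\pi^n$ is within $Cr$ of the compact set $\{\mathsf n(\cdot\,|\,\Phi_1(\rho))\le j\}$. A closed set disjoint from this compact set lies at positive distance from it. Letting $\delta\to0$ gives the upper bound.

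For the lower bound, an open set containing a point with $\mathsf n\le j$ contains the normalization of $\bar\rho+\sum_{i\le j}w_i\delta_{x_i}$, for some points $x_i$ and some $w_i>0$. Require that $(X_i,A_i/n)$ be close to $(x_i,w_i)$ for $i\le j$. By Lemma \ref{lem:local} and independence, this has probability at least $\exp\{-(jK_\Delta+o(1))a_n\}$. Independently of this, the contribution of the other particles converges to $\bar\rho$ in probability, because their weights have bounded second moments.

Now suppose that $a_n/n\to\infty$, so that $\kappa\to0$. By \eqref{eq:tail}, $\frac1n\log P(\max_iA_i>n)\to-\infty$. Put $\tilde A=A\wedge n$. The function $x/(\log x)^4$ increases on $[e^4,\infty)$. So if $\tilde A\ge e^4$, then
\[
\tilde A\le\frac{n}{(\log n)^4}(\log\tilde A)^4\le\frac n{a_n}H^4.
\]
By \eqref{eq:int}, the variables $e^{L|\tilde A-1|}$ are uniformly integrable for each $L$. They tend to one in probability, so their means tend to one. Chebyshev's inequality gives $\frac1n\log P(\frac1n\sum_i|A_i-1|>r)\to-\infty$ for every $r>0$. Thus $\pi^n$ is exponentially equivalent to $\frac1n\sum_i\delta_{X_i}$. The result follows from Sanov's theorem, which remains valid when the common law of the samples converges weakly \cite{BJ}.
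\end{proof}

\subsection{Completion of the Proof}

Given $\omega$, the sequence $(\pi_l^n)_l$ is a Markov chain in $\cP$. Let $\mathsf P_l^n(\rho,\cdot)$ be its transition kernels. Let $s_n$ be the speed and $J_l(\pi\,|\,\rho)$ the rate function from Lemma \ref{lem:one}, and let $\mathsf B_r$ denote open balls. The lemma holds for every sequence $\rho_n\to\rho$. A diagonal argument therefore gives
\begin{align*}
&\lim_{r\downarrow0}\limsup_ns_n^{-1}\log\sup_{\rho'\in\mathsf B_r(\rho)}\mathsf P_l^n(\rho',\mathsf B_r(\pi))\le-J_l(\pi\,|\,\rho),\\
&\lim_{r'\downarrow0}\liminf_ns_n^{-1}\log\inf_{\rho'\in\mathsf B_{r'}(\rho)}\mathsf P_l^n(\rho',\mathsf B_r(\pi))\ge-J_l(\pi\,|\,\rho)\quad\text{for every }r>0.
\end{align*}
Multiply these bounds over $l$, choosing the radii in the lower bound successively from $l=\ell$ down to $l=1$. This shows that the exponential rate of small neighborhoods of $(\pi_1,\dots,\pi_\ell)$ is $\sum_lJ_l(\pi_l\,|\,\pi_{l-1})$. Since $\cP^\ell$ is compact, the full LDP follows, and the rate function is good.

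Finally, the rate function \eqref{eq:Ifilt} vanishes only at the exact filter and is at least $K_\Delta$ elsewhere. It equals $K_\Delta$ at $(\pi_1^*,\dots,\pi^*_{\ell-1},\delta_x)$ whenever $\delta_x\ne\pi_\ell^*$. This proves the last assertion of Theorem \ref{thm:filter}. \hfill\qed

\begin{thebibliography}{99}
\small

\bibitem{BaC} A.~Bain and D.~Crisan. {\em Fundamentals of Stochastic Filtering}. Springer, 2009.

\bibitem{BJ} J.~R. Baxter and N.~C. Jain. A comparison principle for large deviations. {\em Proc. Amer. Math. Soc.}, 103:1235--1240, 1988.

\bibitem{BM} A.~A. Borovkov and A.~A. Mogulskii. On large deviation principles in metric spaces. {\em Sib. Math. J.}, 51:989--1003, 2010.

\bibitem{BoD} M.~Bou\'e and P.~Dupuis. A variational representation for certain functionals of Brownian motion. {\em Ann. Probab.}, 26:1641--1659, 1998.

\bibitem{BC} A.~Budhiraja and M.~Conroy. Empirical measure and small noise asymptotics under large deviation scaling for interacting diffusions. {\em J. Theoret. Probab.}, 35:295--349, 2022.

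\bibitem{BuD} A.~Budhiraja and P.~Dupuis. A variational representation for positive functionals of infinite dimensional Brownian motion. {\em Probab. Math. Statist.}, 20:39--61, 2000.

\bibitem{BDF} A.~Budhiraja, P.~Dupuis, and M.~Fischer. Large deviation properties of weakly interacting processes via weak convergence methods. {\em Ann. Probab.}, 40:74--102, 2012.

\bibitem{Cla} J.~M.~C. Clark. The design of robust approximations to the stochastic differential equations of nonlinear filtering. In {\em Communication Systems and Random Process Theory}. Sijthoff and Noordhoff, 1978.

\bibitem{CIPP} G.~Contreras, R.~Iturriaga, G.~P. Paternain, and M.~Paternain. Lagrangian graphs, minimizing measures and Ma\~n\'e's critical values. {\em Geom. Funct. Anal.}, 8:788--809, 1998.

\bibitem{CM} M.~Cranston and T.~S. Mountford. Lyapunov exponent for the parabolic Anderson model in $\R^d$. {\em J. Funct. Anal.}, 236:78--119, 2006.

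\bibitem{DG} D.~A. Dawson and J.~G\"artner. Large deviations from the McKean--Vlasov limit for weakly interacting diffusions. {\em Stochastics}, 20:247--308, 1987.

\bibitem{DM} P.~Del~Moral. {\em Feynman--Kac Formulae}. Springer, 2004.

\bibitem{DMG} P.~Del~Moral and A.~Guionnet. Large deviations for interacting particle systems: applications to non-linear filtering. {\em Stochastic Process. Appl.}, 78:69--95, 1998.

\bibitem{DLR} F.~Delarue, D.~Lacker, and K.~Ramanan. From the master equation to mean field game limit theory: large deviations and concentration of measure. {\em Ann. Probab.}, 48:211--263, 2020.

\bibitem{DZ} A.~Dembo and O.~Zeitouni. {\em Large Deviations Techniques and Applications}. Springer, second edition, 1998.

\bibitem{DDS} D.~Denisov, A.~B. Dieker, and V.~Shneer. Large deviations for random walks under subexponentiality: the big-jump domain. {\em Ann. Probab.}, 36:1946--1991, 2008.

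\bibitem{EKMS} W.~E, K.~Khanin, A.~Mazel, and Ya.~Sinai. Invariant measures for Burgers equation with stochastic forcing. {\em Ann. of Math.}, 151:877--960, 2000.

\bibitem{Gri} I.~Grigorescu. Large deviations for a catalytic Fleming--Viot branching system. {\em Comm. Pure Appl. Math.}, 60:1056--1080, 2007.

\bibitem{HN} H.~Hult and P.~Nyquist. Large deviations for weighted empirical measures arising in importance sampling. {\em Stochastic Process. Appl.}, 126:138--170, 2016.

\bibitem{KX} T.~G. Kurtz and J.~Xiong. Particle representations for a class of nonlinear SPDEs. {\em Stochastic Process. Appl.}, 83:103--126, 1999.

\bibitem{LN} C.~L\'eonard and J.~Najim. An extension of Sanov's theorem: application to the Gibbs conditioning principle. {\em Bernoulli}, 8:721--743, 2002.

\bibitem{Nag} A.~V. Nagaev. Integral limit theorems taking large deviations into account when Cram\'er's condition does not hold. I. {\em Theory Probab. Appl.}, 14:51--64, 1969.

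\bibitem{RBZ} C.-H. Rhee, J.~Blanchet, and B.~Zwart. Sample path large deviations for L\'evy processes and random walks with regularly varying increments. {\em Ann. Probab.}, 47:3551--3605, 2019.

\bibitem{SR} Z.~Su and C.-H. Rhee. Sample-path large deviations for L\'evy processes and random walks with lognormal increments. Preprint, 2024.

\bibitem{Tre} D.~Trevisan. Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients. {\em Electron. J. Probab.}, 21, paper no.~22, 2016.

\end{thebibliography}
\end{document}
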